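\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Pnt}{\P_n^{t}}
\newcommand{\Pni}{\P_n^{(i)}}
\newcommand{\Pninf}{\P_n^{(\infty)}}
\newcommand{\Tor}{T_{\mathrm{or}}}
\newcommand{\Tori}{T_{\mathrm{or}}^{(i)}}

\begin{document}

\title{Sample genealogies in critical branching populations:\\ a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Achaz, Delaporte and Lambert determined the genealogy of a sample of size $n$ from a critical birth-death population. They showed that, under the prior $t^{-i}\dd t$ on the time of origin, it converges as $n\to\infty$ to a Poisson point measure deprived of its $i+1$ highest atoms. We give a short proof of these results, starting from the birth and death rates. The key fact holds for every $n$: the time of origin is the $(i+1)$-th largest of $n$ independent random variables, and the divergence times are obtained by rejecting the values that are not below it. When these variables are read from a single Poisson measure, the limit theorem follows from the law of large numbers. The convergence is then almost sure, for all priors at once.
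\end{abstract}

\noindent\textit{AMS Classification:} 60J80, 92D10 (Primary), 60G55 (Secondary)

\section{Introduction}

Critical branching populations model the ancestry of a genetic sample when the population size fluctuates at random. Popovic \cite{Pop} proved that, for a critical birth-death tree of given age and extant size, the divergence times of neighbouring individuals are i.i.d., and she found their Poisson limit. Lambert \cite{Lam09,Lam10} extended the i.i.d.\ description to splitting trees and to Bernoulli samples. Aldous and Popovic \cite{AP} treated a uniform prior on the time of origin. Achaz, Delaporte and Lambert \cite{ADL} then considered samples of fixed size under all the priors $t^{-i}\dd t$, and found that the limiting genealogies are nested in one Poisson measure.

The proof in \cite{ADL} imports two theorems: the description of the whole population through its contour process, and Popovic's limit theorem. It sums over the gaps between sampled individuals, normalizes and dominates the posterior densities, and applies convergence criteria for point processes. The nesting is obtained last, by comparing the limit laws. Here we show that the nesting is already present for finite $n$, and we deduce the limit theorem from it. The only results we take for granted are the law of large numbers, the density of an order statistic and the elementary properties of Poisson measures.

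\subsection{Model and notation}

Fix $0<p\le N$. Time is counted backwards from the present. Under $\P^t$, a population is founded by one individual at time $\Tor=t$. Each individual gives birth at rate $N$ and dies at rate $N$, and each individual alive at time $0$ is sampled independently with probability $p/N$. The tree is planar: at each birth, the subtree of the newborn is drawn to the right of the subtree that continues the mother.

Let $K$ be the sample size. Number the sampled individuals from left to right, let $H_k$ be the divergence time of individuals $k$ and $k+1$, and write $H=(H_1,\dots,H_{K-1})$. On $\{K=n\}$, the \emph{coalescent point process} of the sample is
\[
\pi_n=\sum_{k=1}^{n-1}\delta_{(k/n,\,H_k)}.
\]
We call the two coordinates of an atom its \emph{abscissa} and its \emph{height}. As in \cite{ADL}, we consider three laws for $(\Tor,H)$.
\begin{itemize}
\item Fixed origin: $\Pnt=\P^t(\,\cdot\mid K=n)$.
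\item Infinite origin: under $\Pninf$, $\Tor=\infty$ and the law of $H$ is the limit, as $t\to\infty$, of its law under $\Pnt$.
\item Prior $t^{-i}\dd t$, for an integer $0\le i<n$: under $\Pni$, $\Tor$ has density proportional to $t^{-i}\,\P^t(K=n)$, and given $\Tor=t$ the law is $\Pnt$.
\end{itemize}
Throughout the paper,
\[
F(x)=\frac{px}{1+px},\qquad F(\infty)=1,\qquad f(x)=F'(x)=\frac p{(1+px)^2}.
\]

\subsection{Outline and statement of results}

Fix $\alpha>0$. Let $\pi$ be a Poisson measure on $(0,1)\times(0,\infty)$ with intensity $\alpha\,\dd l\,x^{-2}\dd x$. Let $T_1>T_2>\cdots$ be the heights of its atoms, and let $\pi^t$ be its restriction to $(0,1)\times(0,t)$.\footnote{In the definition of $\pi^t$ in \cite{ADL}, the interval is printed as $(0,\alpha t)$. This is a misprint, harmless if $\alpha=1$. The interval $(0,t)$ is the one used in the proofs of Proposition 4.3 and Theorem 4.4 there.}
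Define a pair $(\Tori,\pi^{(i)})$ as follows: $\Tori$ has the inverse-gamma density $\alpha^{i+1}t^{-i-2}e^{-\alpha/t}/i!$, and given $\Tori=t$, the measure $\pi^{(i)}$ has the law of $\pi^t$. Point measures carry the vague topology of $[0,1]\times(0,\infty)$.

The three parts of the next statement contain, respectively, Theorems 2.1, 4.1 and 4.4 of \cite{ADL}.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[\upshape a)]
\item Under $\Pnt$, the variables $H_1,\dots,H_{n-1}$ are i.i.d.\ with density $f/F(t)$ on $(0,t)$. Under each of $\Pnt$, $\Pninf$ and $\Pni$, the sample has the genealogy of a whole critical population with rate $p$ and extant size $n$, with the same assumption on its origin.
\item Let $p=n/\alpha$, with any $N\ge p$, and let $n\to\infty$. Under $\Pninf$, $\pi_n$ converges in law to $\pi$. Under $\Pni$, the pair $(\Tor,\pi_n)$ converges in law to $(\Tori,\pi^{(i)})$.
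\item The pair $(\Tori,\pi^{(i)})$ has the law of $(T_{i+1},\pi^{T_{i+1}})$. Thus $\pi^{(i)}$ is distributed as $\pi$ without its $i+1$ highest atoms and, if $i\ge1$, as $\pi^{(i-1)}$ without its highest atom.
\end{enumerate}
\end{theorem}

In Section \ref{sec:fixed} we obtain a) by one induction on $n$. The product formula proved there is known \cite{Sta09,LS}, and backward equations are a standard way to compute likelihoods of birth-death trees, see for instance \cite{Sta10}. The argument we give needs neither the contour process nor the genealogy of the unsampled individuals.

In Section \ref{sec:random} we build all three laws from one i.i.d.\ sequence. For the uniform prior ($i=0$), it is known that the origin and the ranked divergence times are the order statistics of $n$ i.i.d.\ variables \cite{IHJ}, \cite[Sec.~2.2]{BG}.

In Section \ref{sec:limit} we read this sequence from a Poisson measure and prove b) and c). We use an observation of Lambert \cite[Sec.~1.3]{Lam09}: the maxima of this measure over strips of exponential width have distribution function $F$. Related constructions appear in \cite{ADH,BG}. The final identification through Poisson arrival times is the one in \cite{ADL}, and goes back to \cite{AP} for $i=0$. What we believe to be new is the rejection construction for general $i$, and the pathwise proof of the limit theorem that it allows.

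Section \ref{sec:sfs} is a complement, not needed for Theorem \ref{main}. It recovers the expected frequency spectra of \cite{ADL} from a single series.

\section{The law of the genealogy of a sample}

\subsection{Fixed time of origin}\label{sec:fixed}

\begin{proposition}\label{product}
For $n\ge1$ and any Borel set $A\subset(0,\infty)^{n-1}$,
\begin{equation}\label{eq:product}
\P^t(K=n,\ H\in A)=\frac{f(t)}N\int_{A\cap(0,t)^{n-1}}\ \prod_{j=1}^{n-1}f(h_j)\,\dd h_j .
\end{equation}
For $n=1$, this reads $\P^t(K=1)=f(t)/N$.
\end{proposition}

\begin{proof}
The first event in the life of the founder occurs at rate $2N$. A death leaves no sample. A birth at time $s$ leaves two independent trees of age $s$, side by side. Hence $q(t)=\P^t(K\ge1)$ satisfies
\[
q(t)=e^{-2Nt}\frac pN+\int_0^tNe^{-2N(t-s)}\big(2q(s)-q(s)^2\big)\,\dd s .
\]
This gives $q'=-Nq^2$, so $Nq(t)=p/(1+pt)$, and therefore $f'=-2Nqf$.

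Let $u(t)$ be the left-hand side of \eqref{eq:product}. If only one of the two trees has a nonempty sample, that sample is the whole sample. If both do, with divergence times $H'$ and $H''$, then $H=(H',s,H'')$. Let $b(s)$ be the probability that both samples are nonempty, that their sizes add up to $n$, and that $(H',s,H'')\in A$. Then
\[
u(t)=e^{-2Nt}u(0)+\int_0^tNe^{-2N(t-s)}\big(2(1-q(s))u(s)+b(s)\big)\,\dd s .
\]
So $u$ is locally absolutely continuous and $u'=-2Nqu+Nb$ almost everywhere. Equivalently,
\begin{equation}\label{eq:ode}
(u/f)'=Nb/f .
\end{equation}
For $n=1$ we have $b=0$ and $u(0)=p/N=f(0)/N$, so $u=f/N$. For $n\ge2$ we have $u(0)=0$. Summing over the size $m$ of the left sample, the induction hypothesis gives
\[
b(s)=\frac{f(s)^2}{N^2}\sum_{m=1}^{n-1}\int_{(0,s)^{n-2}}\ind_A(h_1,\dots,h_{m-1},s,h_{m+1},\dots,h_{n-1})\prod_{j\ne m}f(h_j)\,\dd h_j .
\]
Integrate \eqref{eq:ode} over $s\in(0,t)$ and rename $s$ as $h_m$. The result is the right-hand side of \eqref{eq:product}, split according to the index $m$ of the largest coordinate.
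\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
By \eqref{eq:product},
\begin{equation}\label{eq:size}
\P^t(K=n)=f(t)F(t)^{n-1}/N .
\end{equation}
Dividing \eqref{eq:product} by \eqref{eq:size} gives the law of $H$ under $\Pnt$. Letting $t\to\infty$ shows that under $\Pninf$ the $H_k$ are i.i.d.\ with density $f$. The parameter $N$ enters \eqref{eq:product} only through the factor $1/N$, which cancels in all three laws. We may therefore take $N=p$, in which case every extant individual is sampled.
\end{proof}

\subsection{Random time of origin}\label{sec:random}

Let $X_1,X_2,\dots$ be i.i.d.\ with density $f$. To each of the three laws we attach a \emph{cutoff} $C_n$:
\[
C_n=\begin{cases}
t&\text{for }\Pnt,\\
\infty&\text{for }\Pninf,\\
\text{the $(i+1)$-th largest of }X_1,\dots,X_n&\text{for }\Pni.
\end{cases}
\]
A term $X_k$ is \emph{kept} if $X_k<C_n$, and \emph{rejected} otherwise.

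\begin{proposition}\label{reject}
In each case, $C_n$ and the first $n-1$ kept terms have the joint law of $\Tor$ and $H$.
\end{proposition}

\begin{proof}
The terms of the sequence that fall below a fixed $t\le\infty$ are i.i.d.\ with density $f/F(t)$ on $(0,t)$. This settles the first two cases.

In the third case, note that $1/t=p\,(1-F(t))/F(t)$. By \eqref{eq:size}, $t^{-i}\,\P^t(K=n)$ is thus a constant multiple of
\[
n\binom{n-1}i f(t)\,F(t)^{n-1-i}\,(1-F(t))^i ,
\]
which is the density of $C_n$. So $\Tor$ and $C_n$ have the same law. Now condition on $C_n=t$ and on which of $X_1,\dots,X_n$ are kept. These kept terms are i.i.d.\ with density $f/F(t)$ on $(0,t)$. The sequence $(X_k)_{k>n}$ is independent of the first $n$ terms, so its kept terms continue this i.i.d.\ sequence. Given $C_n=t$, we therefore obtain the law of $H$ under $\Pnt$.
\end{proof}

\section{Convergence of genealogies for large samples}\label{sec:limit}

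\subsection{Results}

Let $p=n/\alpha$. Extend $\pi$ to a Poisson measure $\Pi$ on $(0,\infty)^2$ with intensity $\alpha\,\dd l\,x^{-2}\dd x$. Independently, let $0=S_0<S_1<\cdots$ have i.i.d.\ exponential increments with mean $1$. Define $X_k^n$ as the height of the highest atom of $\Pi$ in the strip
\[
(S_{k-1}/n,\ S_k/n]\times(0,\infty).
\]
The strips are disjoint and their widths are i.i.d. Hence, for each $n$, the variables $(X_k^n)_{k\ge1}$ are i.i.d., and
\[
\P(X_k^n\le x)=\E\big(e^{-S_1/(px)}\big)=F(x).
\]
Apply Proposition \ref{reject} to this sequence. We obtain versions $(C_n,\pi_n)$ of $(\Tor,\pi_n)$, for every $n$ and for all three laws, on one probability space. In the three cases, set respectively
\[
C=t,\qquad C=\infty,\qquad C=T_{i+1}.
\]

\begin{theorem}\label{coupling}
Almost surely, in each case, $C_n=C$ for all large $n$, and $\pi_n\to\pi^{C}$ vaguely. More precisely, for each $\varepsilon>0$ and all large $n$, the atoms of $\pi_n$ and of $\pi^C$ above height $\varepsilon$ have exactly the same heights, and the corresponding abscissas differ by $o(1)$.
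\end{theorem}

\begin{remark}\upshape
In particular, under $\Pni$, the origin and the $k$ largest divergence times converge to $(T_{i+1},\dots,T_{i+k+1})$ in total variation. Under $\Pninf$, the $k$ largest divergence times converge to $(T_1,\dots,T_k)$ in the same sense. Convergence in law was shown in \cite[Cor.~4.2, Prop.~4.3]{ADL}. The case $C=t$ recovers the fixed-age limit of \cite[Th.~5]{Pop}.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{coupling}]
We work on the almost sure event on which the following hold: $S_k/k\to1$; the atoms of $\Pi$ have distinct heights and distinct abscissas, none equal to $1$; $\pi$ has infinitely many atoms; and $\Pi$ has finitely many atoms in each set $(0,2)\times(\varepsilon,\infty)$.

We may assume $\varepsilon<C$. Let $(l_1,x_1),\dots,(l_m,x_m)$ be the atoms of $\pi$ above height $\varepsilon$. Choose $\delta>0$ such that $\Pi$ has no other atom in $(0,1+\delta)\times(\varepsilon,\infty)$. Let $k_j=k_j(n)$ be the index of the strip containing $(l_j,x_j)$, so that $S_{k_j-1}<nl_j\le S_{k_j}$. Since $S_k/k\to1$,
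\[
k_j/n\to l_j\qquad\text{and}\qquad S_{n+m}/n\to1 .
\]
For large $n$, the $k_j$ are thus distinct and smaller than $n$, and the first $n+m$ strips lie to the left of $1+\delta$. Consequently,
\[
\text{among }X_1^n,\dots,X_{n+m}^n,\text{ the terms larger than $\varepsilon$ are exactly }X^n_{k_j}=x_j,\quad 1\le j\le m .
\]
It follows that $C_n=C$. Indeed, in the third case $T_1,\dots,T_{i+1}$ are the $i+1$ largest of the $x_j$, and they occur at indices smaller than $n$.

Since $C>\varepsilon$, at most $m$ of these $n+m$ terms are rejected, so they include the first $n-1$ kept terms. If $x_j<C$, then $X^n_{k_j}$ is kept, and its rank among the kept terms lies between $k_j-m$ and $k_j\le n-1$. The atoms of $\pi_n$ above height $\varepsilon$ are therefore the points $(l_j+o(1),\,x_j)$ with $x_j<C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b) and c)]
The change of variable $y=1/x$ turns the intensity of $\pi$ into $\alpha\,\dd l\,\dd y$. So $1/T_1<1/T_2<\cdots$ are the arrival times of a Poisson process with rate $\alpha$, and the abscissas are independent uniform marks. The arrival time $1/T_{i+1}$ is Gamma with shape $i+1$ and rate $\alpha$, so $T_{i+1}$ has the law of $\Tori$. The later interarrival times and marks are independent of $T_{i+1}$. Given $T_{i+1}=t$, the later atoms thus form a Poisson measure with intensity $\alpha\,\dd l\,\dd y$ on $(0,1)\times(1/t,\infty)$. In the variable $x$, this is the law of $\pi^t$.

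This proves c). Part b) now follows from Theorem \ref{coupling}, since almost sure convergence implies convergence in law.
\end{proof}

\section{Expected frequency spectrum}\label{sec:sfs}

Let mutations fall on the lineages at Poisson rate $\theta$, and let $\xi_k$ be the number of mutations carried by exactly $k$ of the $n$ sampled individuals. For $1\le k\le n-1$ and $m\ge1$, set
\[
c_m=\frac{2m(n+m)}{(k+m-1)(k+m)(k+m+1)} .
\]

\begin{proposition}\label{sfs}
For $0<t\le\infty$ and $0\le i<n$,
\[
\E_n^t(\xi_k)=\frac\theta p\sum_{m\ge1}c_m\,F(t)^m,\qquad
\E_n^{(i)}(\xi_k)=\frac\theta p\sum_{m\ge1}c_m\prod_{j=0}^i\frac{n-j}{n-j+m}.
\]
\end{proposition}

\begin{proof}
We start by counting blocks, as in \cite{Lam09,ADL}. A block of $k$ consecutive individuals is the set of sampled descendants of a lineage at time $x<t$ exactly when its $k-1$ inner divergence times are below $x$ and the adjacent ones are above $x$. The two end blocks have one adjacent divergence time, and the other $n-k-1$ blocks have two. With $z=F(t)$ and $v=F(x)/z$, Theorem \ref{main} a) gives
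\[
\E_n^t(\xi_k)=\theta\int_0^tv^{k-1}\big[(n-k-1)(1-v)^2+2(1-v)\big]\,\dd x .
\]
Since $px=zv/(1-zv)$, we have $p\,\dd x=\sum_{m\ge1}mz^mv^{m-1}\dd v$. Integrating term by term over $v\in(0,1)$ gives the first formula. By Proposition \ref{reject}, $F(\Tor)$ is distributed under $\Pni$ as the $(i+1)$-th largest of $n$ independent uniform variables. This is the Beta$(n-i,i+1)$ law, whose $m$-th moment is the product in the second formula.
\end{proof}

\begin{remark}\upshape
As $c_m\sim2/m$, the expectation is infinite for $t=\infty$. The closed forms in \cite[Props.~3.1, 3.4, 3.5]{ADL} follow by partial fractions. Put $d=n-k$. Then
\[
c_m=\frac{r_-}{k+m-1}+\frac{r_0}{k+m}+\frac{r_+}{k+m+1},
\]
with $r_-=(1-k)(d+1)$, $r_0=2kd$ and $r_+=(k+1)(1-d)$. For $z=F(t)<1$, this gives
\[
\frac p\theta\,\E_n^t(\xi_k)=\frac{r_-z^2+r_0z+r_+}{z^{k+1}}\Big(\ln(1+pt)-\sum_{j=1}^{k-1}\frac{z^j}j\Big)-\frac{r_0}k-\frac{r_+}{kz}-\frac{r_+}{k+1}.
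\]
For the priors, write $\mathcal H_a=\sum_{j=1}^a1/j$, and use $\sum_{m\ge1}\sum_a\rho_a/(m+a)=-\sum_a\rho_a\mathcal H_a$, valid when $\sum_a\rho_a=0$. For $i=0$, the coefficients at $a=k-1,\,k,\,k+1$ are $n$ times $1-k$, $2k$, $-(k+1)$. Hence $\E_n^{(0)}(\xi_k)=n\theta/(pk)$. For $i=1$ and $d\ge3$, the coefficients at $a=k-1,\,k,\,k+1,\,n-1$ are $n(n-1)$ times
\[
\frac{1-k}d,\qquad\frac{2k}{d-1},\qquad-\frac{k+1}{d-2},\qquad\frac{2(n-1)}{d(d-1)(d-2)} .
\]
Hence
\[
\E_n^{(1)}(\xi_k)=\frac\theta p\,\frac{n(n-1)}{d(d-2)}\Big[\frac{n+k-2}k-\frac{2(n-1)}{d-1}\big(\mathcal H_{n-1}-\mathcal H_k\big)\Big].
\]
\end{remark}

\end{document}
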